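\documentclass[twocolumn,pra,aps]{revtex4}
\usepackage{amsmath,amssymb}
\def\bra#1{\langle #1|}
\def\ket#1{|#1 \rangle}
\def\av#1{\langle #1 \rangle}
\def\Tr{\mathrm{Tr}}

\begin{document}

\title{Witnessing entanglement with four phase-space points at any detection efficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct an entanglement witness from the joint no-click probability of inefficient on-off detectors at four points of phase space. It assumes nothing about the state and is unaffected by dark counts. At any nonzero efficiency it detects every entangled two-mode Gaussian state, every multimode Gaussian state with negative partial transpose, and every entangled pure two-mode state of definite photon number. Four points are the minimum, since no test with three bounded displacements per party detects all entangled two-mode Gaussian states. With $2m+2$ points the witness detects every entangled Gaussian state of $m$ modes, including bound entangled ones. It remains valid when only an upper bound on the efficiency is known.
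\end{abstract}

\maketitle

\section{Introduction}

Most quantum communication protocols rely on entanglement, and an experiment has to certify it with the detectors at hand \cite{Horodecki}. For light, one of the simplest phase-sensitive measurements is a displacement followed by photodetection. Each setting gives one value of a phase-space distribution \cite{Unbalanced}, and detector loss smooths that distribution. One would like to know how much entanglement a few such values can reveal, and how good the detectors must be.

Banaszek and W\'odkiewicz built Bell inequalities from four joint settings \cite{BW}. Lee, Jeong and Jaksch turned this scheme into a witness that detects single-photon entangled and two-mode squeezed states down to an efficiency of about $40\%$ \cite{LJJ}. Later witnesses removed the threshold for particular targets, namely single-photon entanglement \cite{Caspar} and weak two-mode squeezing \cite{Ho}. They work in the subspace of at most one photon per mode and bound the remainder by further measurements. Tests based on displaced photon numbers also tolerate any loss, but need photon-number correlations \cite{Kuhn}.

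Criteria that cover all entangled Gaussian states use richer data. These are quadrature variances \cite{Duan,Simon,Hyllus}, integrals of the Husimi function \cite{Garttner}, or the Wigner function on a whole plane \cite{Liu}. Callus, G\"arttner and Haas recently rewrote the partial transposition criterion as an infinite hierarchy in the derivatives of a distribution at one point, with a measurement scheme based on number-resolving detectors \cite{Callus}. Click detectors suffice if the state is assumed to be Gaussian \cite{Fiurasek}. The few-point witnesses of Refs.~\cite{Zaw,GKP} need no such assumption, but do not respond to Gaussian entanglement. To our knowledge, no fixed number of click probabilities has been shown to certify all entangled two-mode Gaussian states without an assumption on the state.

Here we show that four probabilities suffice. The witness compares the no-click probability at the center of a triangle with its geometric mean over the vertices. Its separable bound comes from an uncertainty relation for real exponentials of quadratures, which holds for triangles of finite size and needs no photon-number cutoff.

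At any nonzero efficiency we obtain these results: (i) four points detect every Gaussian state with negative partial transpose (NPT), for any number of modes, and $2m+2$ points detect every entangled $m$-mode Gaussian state; (ii) four points detect every entangled pure two-mode state of definite photon number; (iii) three bounded displacements per party cannot detect all entangled two-mode Gaussian states, however the data are processed; (iv) dark counts drop out, and an upper bound on the efficiency is enough for a valid test. For two-mode squeezed states under high loss, we also show that the number of runs is optimal up to a constant factor.

\section{Observable of an inefficient on-off detector}
\label{sec:obs}

Alice and Bob share $m$ modes in total. Mode $k$ is displaced by $-\alpha_k$ and sent to an on-off detector of efficiency $0<\eta_k<1$. A perfect detector can be brought into this range by a known attenuator. With $t_k=1-\eta_k$, the event that no detector clicks is described by
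\begin{equation}
\hat O(\alpha)=\hat D(\alpha)\hat T\hat D^\dagger(\alpha),\qquad
\hat T=\prod_k t_k^{\hat n_k},
\label{eq:O}
\end{equation}
where $\hat D(\alpha)$ is the displacement by $\alpha\in\mathbb C^m$. Its probability $p(\alpha)=\Tr[\hat\rho\,\hat O(\alpha)]$ is strictly positive. It is proportional to the quasiprobability with ordering parameters $1-2/\eta_k$ \cite{Unbalanced}. The parity used in Ref.~\cite{LJJ}, when measured with efficiency $\eta<1/2$, is the observable (\ref{eq:O}) with efficiency $2\eta$.

We first relate the values of $p$ at different points. For one mode, put $g=\eta/\sqrt t$. Normal ordering gives
\begin{align}
\hat O(\delta)&=e^{-\eta|\delta|^2}e^{\eta\delta\hat a^\dagger}t^{\hat n}e^{\eta\delta^*\hat a}\nonumber\\
&=e^{-(\eta+g^2/2)|\delta|^2}\,t^{\hat n/2}e^{g(\delta\hat a^\dagger+\delta^*\hat a)}t^{\hat n/2}.
\label{eq:order}
\end{align}
The second line uses $t^{\hat n/2}\hat a^\dagger=\sqrt t\,\hat a^\dagger t^{\hat n/2}$ and the Baker--Campbell--Hausdorff (BCH) formula. For $m$ modes define
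\begin{align}
\hat X(\delta)&=\sum_k g_k(\delta_k\hat a_k^\dagger+\delta_k^*\hat a_k),\nonumber\\
K(\delta)&=\sum_k(\eta_k+g_k^2/2)|\delta_k|^2,\nonumber\\
\hat\rho_\alpha&=\hat T^{1/2}\hat D^\dagger(\alpha)\hat\rho\hat D(\alpha)\hat T^{1/2}/p(\alpha).
\end{align}
Then Eq.~(\ref{eq:order}) yields
\begin{equation}
e^{K(\delta)}\,\frac{p(\alpha+\delta)}{p(\alpha)}=\Tr\big[\hat\rho_\alpha e^{\hat X(\delta)}\big].
\label{eq:mgf}
\end{equation}
A ratio of no-click probabilities is thus a quadrature moment generating function of the filtered state $\hat\rho_\alpha$. Similarly filtered moments underlie Refs.~\cite{Callus,Bohmann}.

The unbounded exponentials cause no difficulty. Vectors in the range of $\hat T^{1/2}$ have exponentially decaying Fock coefficients. The space $\mathcal D$ of all vectors with such decay is invariant under exponentials of linear forms in $\hat a_k,\hat a_k^\dagger$, and the BCH formula holds on it.

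As usual, a state is separable if it is a trace-norm limit of finite mixtures of pure product states. The filter is local, so $\hat\rho_\alpha$ is separable whenever $\hat\rho$ is. Conversely, let $\hat\Pi_n$ project onto at most $n$ photons in each mode. The bounded local operator $\hat T^{-1/2}\hat\Pi_n$ takes $\hat\rho_\alpha$ to a multiple of $\hat\Pi_n\hat D^\dagger\hat\rho\hat D\hat\Pi_n$, and the latter tends to $\hat D^\dagger\hat\rho\hat D$. The same reasoning applies to positivity of the partial transpose. Hence \emph{$\hat\rho_\alpha$ is entangled (NPT) if and only if $\hat\rho$ is entangled (NPT)}.

\section{Four-point entanglement witness}
\label{sec:wit}

Choose a center $\alpha$ and offsets $\delta_1,\dots,\delta_N$ with $\sum_j\delta_j=0$. The main case is $N=3$. From the $N+1$ probabilities we form
\begin{equation}
\mathcal W=\frac1{p(\alpha)}\prod_{j=1}^N\big[e^{K(\delta_j)}p(\alpha+\delta_j)\big]^{1/N}.
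\label{eq:W}
\end{equation}
By Eq.~(\ref{eq:mgf}), $\mathcal W$ is the geometric mean of the expectation values of $e^{\hat X(\delta_j)}$ in $\hat\rho_\alpha$.

We start with a bound on such a mean for one party. Let $\hat X_1,\dots,\hat X_N$ be real linear combinations of quadratures with
\begin{equation}
\sum_j\hat X_j=0,\qquad[\hat X_j,\hat X_l]=ih_{jl},
\end{equation}
and let $M=\prod_j\av{e^{\hat X_j}}^{1/N}$ for a unit vector in $\mathcal D$. The operators $\hat Y_j=\hat X_j+\ln M-\ln\av{e^{\hat X_j}}$ have the same sum and commutators, and $\av{e^{\hat Y_j}}=M$ for every $j$. Jensen's inequality gives $\av{\hat Y_j}\le\ln M$, and summing over $j$ gives $M\ge1$.

To improve on this, we iterate the identity $e^y-1-y=(e^{y/2}-1)^2+2(e^{y/2}-1-y/2)$. The remainder tends to zero, so
\begin{equation}
e^y-1-y=\sum_{q=1}^\infty2^{q-1}\big(e^{y/2^q}-1\big)^2 .
\end{equation}
With $\hat f_{j,q}=e^{\hat Y_j/2^q}-1$, monotone convergence gives
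\begin{equation}
N(M-1)=\sum_{q=1}^\infty2^{q-1}\sum_j\av{\hat f_{j,q}^{\,2}}.
\label{eq:sos}
\end{equation}
We apply Robertson's argument \cite{Robertson} to each $q$. If $J$ is a real antisymmetric matrix with operator norm at most one, then $1+iJ$ is positive semidefinite. So is the Gram matrix $\av{\hat f_{j,q}\hat f_{l,q}}$. Therefore $\sum_{jl}(1+iJ)_{jl}\av{\hat f_{j,q}\hat f_{l,q}}\ge0$. The BCH formula gives
\begin{equation}
[\hat f_{j,q},\hat f_{l,q}]=2i\sin\Big(\frac{h_{jl}}{2^{2q+1}}\Big)e^{(\hat Y_j+\hat Y_l)/2^q}.
\end{equation}
Writing $E_{jl}=\av{e^{(\hat Y_j+\hat Y_l)/2^q}}$, we obtain
\begin{equation}
\sum_j\av{\hat f_{j,q}^{\,2}}\ge\sum_{jl}J_{jl}\sin\Big(\frac{h_{jl}}{2^{2q+1}}\Big)E_{jl}.
\label{eq:rob}
\end{equation}
Below we use $|\sin x-x|\le|x|^3/6$ together with
\begin{equation}
\sum_{q\ge1}\frac{2^{q-1}}{2^{2q+1}}=\frac14,\qquad
\sum_{q\ge1}\frac{2^{q-1}}{6\cdot2^{6q+3}}=\frac1{4\cdot744}.
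\label{eq:sums}
\end{equation}

For $N=3$ we have $h_{12}=h_{23}=h_{31}$. Take $J_{12}=J_{23}=J_{31}=\pm1/\sqrt3$, with the sign of the sine. Since $e^y\ge1+y$ and $\sum_j\hat Y_j=0$, we have $E_{12}+E_{23}+E_{31}\ge3$. The right side of Eq.~(\ref{eq:rob}) is then at least $2\sqrt3\,|\sin(h_{12}/2^{2q+1})|$. Equations (\ref{eq:sos}) and (\ref{eq:sums}) give $M\ge\mu(h)$, where
\begin{equation}
\mu(h)=1+\frac{|h_{12}|}{2\sqrt3}\Big[1-\frac{h_{12}^2}{744}\Big]_+\quad(N=3)
\label{eq:mu3}
\end{equation}
and $[x]_+=\max(x,0)$. The linear term is sharp, because three quadratures of equal strength at $120^\circ$ have $M=\exp(|h_{12}|/2\sqrt3)$ in the vacuum. This is an exponential counterpart of the variance relation for three quadratures \cite{Triple}. It can also be read as a lower bound on the operator $e^{\hat x}+e^{\hat y}+e^{-\hat x-\hat y}$, known from quantized mirror curves \cite{Kashaev}.

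For $N>3$ let $J$ be the partial isometry in the polar decomposition of $h$. It is real and antisymmetric, $|J_{jl}|\le1$, and $\sum_{jl}J_{jl}h_{jl}$ equals the trace norm $\|h\|_1$. Let $j\ne l$. The Cauchy--Schwarz and Jensen inequalities give
\[
E_{jl}=|\av{e^{\hat Y_j/2^q}e^{\hat Y_l/2^q}}|\le M^{2/2^q}\le M .
\]
Also $\av{\hat Y_j+\hat Y_l}\ge-(N-2)\ln M$, so $E_{jl}\ge1-N(M-1)$. Hence $|E_{jl}\sin x-x|\le N(M-1)|x|+|x|^3/6$. Inserting this in Eqs.~(\ref{eq:sos}) and (\ref{eq:rob}) and solving for $M$ gives $M\ge\mu(h)$, where now
\begin{equation}
\mu(h)=1+\frac{\big[\|h\|_1-\frac1{744}\sum_{jl}|h_{jl}|^3\big]_+}{N\big(4+\sum_{jl}|h_{jl}|\big)}\quad(N>3).
\label{eq:muN}
\end{equation}

We return to two parties. Split $\hat X(\delta_j)=\hat X_j^A+\hat X_j^B$. Alice's commutator matrix is
\begin{equation}
h^A_{jl}=2\sum_{k\in A}g_k^2\,\mathrm{Im}(\delta_{j,k}^*\delta_{l,k}),
\end{equation}
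and Bob's matrix $h^B$ is defined likewise. If $\hat\rho$ is a pure product state, so is $\hat\rho_\alpha$. Then $\mathcal W$ factorizes and is at least $\mu(h^A)\mu(h^B)$. The product in Eq.~(\ref{eq:W}) is a geometric mean of linear functions of $\hat\rho$, hence concave, while $p(\alpha)$ is linear. The bound therefore passes to mixtures, and by continuity to their limits. We conclude that \emph{every separable state satisfies}
\begin{equation}
\mathcal W\ge\mu(h^A)\,\mu(h^B).
\label{eq:main}
\end{equation}
For $N=3$ this inequality contains four joint probabilities and no marginals.

A simpler form is useful for two modes with equal efficiency $\eta$. Take the center $\xi=(\alpha,\beta)$ and the offsets
\begin{equation}
\delta_j=d\,(\omega^j,\,e^{i\phi}\omega^{-j}),\qquad\omega=e^{2\pi i/3},
\label{eq:tri}
\end{equation}
with $d>0$. Put $u=\eta^2d^2/t$, so that $|h^A_{12}|=|h^B_{12}|=\sqrt3\,u$. Let $F(\xi)=e^{\eta|\xi|^2}p(\xi)$ be the no-click probability divided by its vacuum value. Then $\ln\mathcal W=u+\Delta$, with $\Delta$ defined below. For $u\le15$ the logarithm of the separable bound is at least $u-u^3/248-u^2/4\ge u-u^2/3$. In this range separable states obey
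\begin{equation}
\Delta\equiv\frac13\sum_{j=1}^3\ln\frac{F(\xi+\delta_j)}{F(\xi)}\ge-\frac{u^2}3 .
\label{eq:simple}
\end{equation}

\section{Testing Gaussian states}
\label{sec:gauss}

Let $\hat R$ be the vector of quadratures, with $[\hat R_a,\hat R_b]=i\Omega_{ab}$, and let $V$ denote a symmetrized covariance matrix. We use three known facts about Gaussian states \cite{Simon,WW}. Such a state is NPT exactly when $V+\frac i2(\Omega_A\oplus-\Omega_B)$ is not positive semidefinite. It is separable exactly when $V\ge V_A\oplus V_B$ for some local covariance matrices $V_A,V_B$. If one party holds a single mode, it is entangled exactly when it is NPT.

Let $\hat\rho$ be Gaussian and choose any center $\alpha$. The filter is Gaussian, so $\hat\rho_\alpha$ is Gaussian too. From now on $V$ is its covariance matrix. Since all $g_k$ are nonzero, every real combination $v\cdot\hat R$ equals $\hat X(\delta)$ for some $\delta$. We may thus choose $\hat X(\delta_j)=s\,v_j\cdot\hat R$ with any scale $s>0$ and any real vectors obeying $\sum_jv_j=0$. The means cancel in $\mathcal W$, leaving
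\begin{equation}
\ln\mathcal W=\frac{s^2}{2N}\sum_jv_j^TVv_j .
\label{eq:WG}
\end{equation}

Suppose first that $\hat\rho$ is NPT. By Sec.~\ref{sec:obs}, so is $\hat\rho_\alpha$. Let $v+iw$, with $v,w$ real, be a vector on which $V+\frac i2(\Omega_A\oplus-\Omega_B)$ is negative. This means that
\begin{equation}
v^TVv+w^TVw<\kappa_A-\kappa_B\le|\kappa_A|+|\kappa_B|,
\label{eq:npt}
\end{equation}
where $\kappa_A=v_A^T\Omega_Aw_A$ and $\kappa_B=v_B^T\Omega_Bw_B$. Take $N=3$ and $v_j=v\cos(2\pi j/3)+w\sin(2\pi j/3)$. Then $h_{12}^{A,B}=\frac{\sqrt3}2s^2\kappa_{A,B}$, and
\begin{align}
\ln\mathcal W&=\tfrac14s^2(v^TVv+w^TVw),\nonumber\\
\ln[\mu(h^A)\mu(h^B)]&=\tfrac14s^2(|\kappa_A|+|\kappa_B|)+O(s^4).
\end{align}
By Eq.~(\ref{eq:npt}), inequality (\ref{eq:main}) fails for all sufficiently small $s$. Thus \emph{four points detect every NPT Gaussian state, for any number of modes and any efficiencies. In particular, they detect every entangled two-mode Gaussian state.}

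Suppose next only that $\hat\rho$ is entangled. We begin as for second-moment witnesses \cite{Hyllus}. The matrix $V$ lies outside the closed convex set of matrices that dominate some $V_A\oplus V_B$. A separating hyperplane gives a real symmetric $Z$ with
\begin{equation}
\Tr(ZV)<\inf_{V_A}\Tr(Z_AV_A)+\inf_{V_B}\Tr(Z_BV_B),
\label{eq:Z}
\end{equation}
where $Z_A,Z_B$ are its diagonal blocks. The set is stable under adding positive matrices, so $Z\ge0$. Adding a small multiple of the identity makes $Z>0$ and preserves Eq.~(\ref{eq:Z}).

By Williamson's theorem, $Z_A=S^T\mathrm{diag}(z_1,z_1,z_2,z_2,\dots)S$ with $S$ symplectic. Put $\sigma_A=\sum_kz_k$, and define $\sigma_B$ in the same way. The choice $V_A=\frac12(S^TS)^{-1}$ gives $\Tr(Z_AV_A)=\sigma_A$. Hence $\Tr(ZV)<\sigma_A+\sigma_B$.

Now let $N=2m+1$. Take the vertices $e_j$ of a regular simplex in $\mathbb R^{2m}$, scaled so that $\sum_je_j=0$ and $\sum_je_je_j^T=1$, and set $v_j=Z^{1/2}e_j$. Let $U$ have Alice's parts of the $v_j$ as columns. Then $UU^T=Z_A$ and $h^A=s^2U^T\Omega_AU$. The nonzero eigenvalues of $h^A$ are those of $s^2\Omega_AZ_A$, namely $\pm is^2z_k$. As $h^A$ is antisymmetric, $\|h^A\|_1=2s^2\sigma_A$, and similarly for Bob. Equations (\ref{eq:muN}) and (\ref{eq:WG}) give
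\begin{align}
\ln\mathcal W&=\frac{s^2}{2N}\Tr(ZV),\nonumber\\
\ln[\mu(h^A)\mu(h^B)]&=\frac{s^2}{2N}(\sigma_A+\sigma_B)+O(s^4).
\end{align}
Again Eq.~(\ref{eq:main}) fails for small $s$. Thus \emph{$2m+2$ points detect every entangled Gaussian state of $m$ modes at any efficiencies}. This includes the bound entangled states of Ref.~\cite{WW}, which escape every criterion implied by positivity of the partial transpose.

\section{Testing states of definite photon number}

The witness also responds to non-Gaussian entanglement. Take two modes with efficiency $\eta$ and a state $P(\hat a^\dagger,\hat b^\dagger)\ket{0,0}$, where $P$ is a polynomial. The first line of Eq.~(\ref{eq:order}) gives
\begin{equation}
F(\alpha,\beta)=\sum_{k,l\ge0}\frac{t^{k+l}}{k!\,l!}\big|(\partial_1^k\partial_2^lP)(\eta\alpha^*,\eta\beta^*)\big|^2 .
\label{eq:FP}
\end{equation}
For $(\ket{0,1}+\ket{1,0})/\sqrt2$ this is $F=t+\eta^2|\alpha+\beta|^2/2$. Choose $\alpha=\beta=\sqrt{2t}/\eta$, $\phi=0$ and $u=1/8$. Then $F/t$ equals $5$ at the center and $29/4$, $65/16$, $65/16$ at the vertices, so
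\begin{equation}
e^{3\Delta}=\frac{4901}{5120}<\frac{63}{64}<e^{-u^2}.
\end{equation}
Inequality (\ref{eq:simple}) is violated by the same amount at every efficiency. However, the probability at the center is $5te^{-4t/\eta}$. For this state under high loss, the dedicated witness of Ref.~\cite{Caspar} is the practical choice.

Now let $P$ be any homogeneous polynomial, so that the total photon number is definite. The averages of $\omega^j$ and $\omega^{2j}$ vanish, and Taylor expansion gives
\begin{align}
\Delta={}&d^2(\partial_\alpha\partial_{\alpha^*}+\partial_\beta\partial_{\beta^*})\ln F\nonumber\\
&+2d^2\,\mathrm{Re}\big(e^{i\phi}\partial_\alpha\partial_\beta\ln F\big)+O(d^3).
\label{eq:taylor}
\end{align}
Where $P(\eta\alpha^*,\eta\beta^*)\ne0$, Eq.~(\ref{eq:FP}) reads $\ln F=\ln|P|^2+\ln(1+Q)$. Here $Q$ is a finite sum of smooth functions, homogeneous of degrees $-2,-4,\dots$. Along a ray $\xi=L\xi_0$, the second derivatives of $\ln(1+Q)$ are therefore $O(L^{-4})$.

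The term $\ln|P|^2$ does not contribute to the first line of Eq.~(\ref{eq:taylor}). Its derivative $\partial_\alpha\partial_\beta\ln|P|^2$ is homogeneous of degree $-2$. This derivative vanishes identically only if $P$ factorizes into functions of one variable each, that is, only for a product state. For an entangled state, choose $\xi_0$ where it is nonzero. For large $L$ and suitable $\phi$, the coefficient of $d^2$ in $\Delta$ is then negative, whereas the bound in Eq.~(\ref{eq:simple}) is of order $d^4$. Thus \emph{four points detect every entangled pure two-mode state of definite photon number at any efficiency}. Examples are the NOON states, which were treated by means of derivatives in Ref.~\cite{Callus}.

\section{Testing two-mode squeezing under high loss}

Consider $\sqrt{1-\lambda^2}\sum_n\lambda^n\ket{n,n}$ with $\lambda=\tanh r$ and $r>0$. At the center $\xi=0$ the filtered state has the same form, with $\tanh r'=t\lambda$. For $\phi=\pi$ each $\hat X(\delta_j)$ has variance $2ue^{-2r'}$. Hence $\ln\mathcal W=ue^{-2r'}$, or
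\begin{equation}
\Delta=-cu,\qquad c=\frac{2t\lambda}{1+t\lambda}.
\label{eq:tmss}
\end{equation}
Inequality (\ref{eq:simple}) is violated whenever $0<u<3c$, for every squeezing and every efficiency.

We next count the independent runs needed when $r\le1$ and $\eta\le\lambda/4$. Choose $\eta d^2=1$. Then $u=\eta/t\le t\lambda\le c$, and the violation is
\begin{equation}
cu-u^2/3\ge2cu/3\ge2\eta\lambda/3 .
\end{equation}
The probabilities are $p(0)=(1-\lambda^2)/(1-t^2\lambda^2)$ and $p(\delta_j)=p(0)e^{-2-cu}$. All exceed $0.02$, so it suffices to estimate each to within a small constant times $\eta\lambda$. One reports entanglement if Eq.~(\ref{eq:simple}) fails throughout the resulting confidence region. By Hoeffding's inequality, $O(\eta^{-2}r^{-2})$ runs give any fixed confidence.

For comparison, allow an arbitrary joint measurement on $\mathcal N$ copies after loss $\eta$ in each mode. The lossy state is $\hat S\hat\tau\hat S^\dagger$, where $\hat S=\exp[\theta(\hat a^\dagger\hat b^\dagger-\hat a\hat b)]$ and $\hat\tau$ is a product of two thermal states with mean photon number $\bar n$. The parameters satisfy
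\[
C\equiv\av{\hat a\hat b}=(\bar n+\tfrac12)\sinh2\theta=\tfrac12\eta\sinh2r .
\]
The state $\hat\tau$ itself results from a separable input, namely two thermal states with mean $\bar n/\eta$. By Uhlmann's theorem, the root fidelity of the two outputs is at least
\[
|\Tr(\hat\tau\hat S)|\ge1-\tfrac12\theta^2[(\bar n+1)^2+\bar n^2]\ge1-C^2/2 .
\]
The trace distance between $\mathcal N$ copies is therefore at most $C\sqrt{\mathcal N}$ \cite{Fuchs}. A test whose two error probabilities are at most $1/3$ requires trace distance at least $1/3$, and so
\begin{equation}
\mathcal N\ge\frac{4}{9\eta^2\sinh^22r}.
\end{equation}
Thus \emph{for $r\le1$ and $\eta\le\lambda/4$, the four-point witness is optimal up to a constant factor among all measurements with the same loss}.

\section{Testing with three settings}

We now ask whether fewer settings could detect all entangled two-mode Gaussian states. Fix the efficiencies and any finite bound $\alpha_{\max}$. Allow each party three displacements of modulus at most $\alpha_{\max}$, chosen with knowledge of the state. Allow also the full click statistics of all nine pairs of settings. A state is detectable if, for some such choice, its statistics lie outside the closure of the set of separable statistics.

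For $n\ge3$, let $\hat\rho_n$ be the Gaussian state with zero mean, $\av{\hat a^\dagger\hat a}=\av{\hat b^\dagger\hat b}=1$, $\av{\hat a\hat b}=1+1/n$ and $\av{\hat a^2}=\av{\hat b^2}=\av{\hat a^\dagger\hat b}=0$. These states are entangled \cite{Duan}. Their characteristic functions converge pointwise, so they converge in trace norm \cite{Cushen}. The limit is the mixture of coherent states
\begin{equation}
\hat\rho_\infty=\int\frac{d^2\gamma}\pi\,e^{-|\gamma|^2}\ket{\gamma,\gamma^*}\bra{\gamma,\gamma^*}.
\label{eq:limit}
\end{equation}
Assume that every $\hat\rho_n$ is detectable. Convex separation gives Hermitian operators $\hat W_n$ of norm one that are nonnegative on product states and satisfy $\Tr(\hat W_n\hat\rho_n)<0$. Each is a combination of tensor products whose factors are the identity or one of the three local no-click operators. We derive a contradiction in three steps.

First we extract a limit, allowing for settings that merge. Pass to a subsequence along which all six displacements converge. For Alice's settings $\alpha_1,\alpha_2,\alpha_3$, let $\varphi_i(x)$ be the divided difference of $\alpha\mapsto e^{\eta\alpha x}$ on the first $i$ of them. These three functions are continuous in the settings and their span contains each $e^{\eta\alpha_jx}$. They are annihilated by $\prod_j(\partial_x-\eta\alpha_j)$. They stay independent when settings coincide, because the Taylor series of $\varphi_i$ starts at order $x^{i-1}$.

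Since $\|\hat a^{\dagger k}t^{\hat n/2}\|^2\le k!/\eta^{k+1}$, the compact operator $e^{\eta\alpha\hat a^\dagger}t^{\hat n/2}$ is an entire function of $\alpha$ in norm. So the operators $\hat G_i=\varphi_i(\hat a^\dagger)t^{\hat n/2}$ are compact, independent and norm continuous in the settings. The identity and the nine products $\hat G_i\hat G_{i'}^\dagger$ are then independent and continuous too. By Eq.~(\ref{eq:order}) their span contains each $\hat O(\alpha_j)$. The same holds for Bob. The coefficients of $\hat W_n$ in the resulting product basis are therefore bounded, and they converge along a further subsequence. Hence $\hat W_n\to\hat W$ in norm, with $\|\hat W\|=1$.

Second, we record the properties of the limit. The operator $\hat W$ is nonnegative on product states and $\Tr(\hat W\hat\rho_\infty)\le0$. By Eq.~(\ref{eq:limit}), its expectation vanishes in every $\ket{\gamma,\gamma^*}$. Alice's operator $\hat W_\gamma={}_B\bra{\gamma^*}\hat W\ket{\gamma^*}_B$ is thus positive semidefinite and annihilates $\ket\gamma$. Its kernel has the form
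\begin{equation}
\bra0e^{x\hat a}\,\hat W_\gamma\,e^{y\hat a^\dagger}\ket0=c_0e^{xy}+e^{txy}f(x,y),
\label{eq:kernel}
\end{equation}
where $f(\cdot,y)$ lies in the span of the limiting $\varphi_i$. Moreover, $f$ is a locally uniform limit of combinations of three exponentials $e^{\eta(\alpha_jx+\alpha_j^*y)}$. Consider any finite matrix
\begin{equation}
H_{(i,l),(i',l')}=\partial_x^{i+i'}\partial_y^{l+l'}f(\gamma^*,\gamma).
\end{equation}
A single exponential gives a matrix of rank one, and rank cannot increase in a limit. Hence $H$ has rank at most three.

Third, we show that $\hat W_\gamma=0$ whenever $\gamma$ differs from the three limiting $\alpha_j$. Setting $y=\gamma$ in Eq.~(\ref{eq:kernel}) gives $c_0e^{\eta\gamma x}+f(x,\gamma)=0$. Applying $\prod_j(\partial_x-\eta\alpha_j)$ shows that $c_0=0$. If $\hat W_\gamma\ne0$, there is a least $k\ge1$ with $\hat W_\gamma\hat a^{\dagger k}\ket\gamma\ne0$, because the vectors $\hat a^{\dagger k}\ket\gamma$, $k\ge0$, span a dense subspace. Positivity gives $\bra\gamma\hat a^k\hat W_\gamma\hat a^{\dagger k}\ket\gamma>0$. Together with Hermiticity this implies
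\[
f(x,y)=(x-\gamma^*)^k(y-\gamma)^k\tilde f(x,y),
\]
with $\tilde f$ entire and $\tilde f(\gamma^*,\gamma)\ne0$. Index the rows and columns of $H$ by $(0,0),(k,0),(0,k),(k,k)$. An entry vanishes unless $i+i'\ge k$ and $l+l'\ge k$, so
\begin{equation}
H=\begin{pmatrix}0&0&0&\chi\\0&0&\chi&*\\0&\chi&0&*\\\chi&*&*&*\end{pmatrix},\qquad\chi=(k!)^2\tilde f(\gamma^*,\gamma).
\end{equation}
This matrix has rank four, which is impossible. So $\hat W_\gamma=0$, and by continuity this holds for all $\gamma$. Coherent-state expectation values determine a bounded operator, so $\hat W=0$. This contradicts $\|\hat W\|=1$.

We conclude that \emph{for any efficiencies and any $\alpha_{\max}$, some entangled two-mode Gaussian state cannot be detected with three displacements per party}. Three phase-space points involve at most three displacements per party. The four points of Sec.~\ref{sec:gauss} can be taken arbitrarily close to the origin, so four is the exact minimum. The four points of Ref.~\cite{LJJ} use only two displacements per party. At efficiencies below $1/2$, no improved bound on those data could therefore cover all entangled Gaussian states with bounded displacements.

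\section{Testing with unknown efficiency and dark counts}

Dark counts that are independent of the signal and of the setting multiply all no-click probabilities by one common factor. This factor cancels in Eq.~(\ref{eq:W}). Dark counts thus lengthen the experiment, but they leave $\mathcal W$ unchanged and their rate need not be known.

Suppose now that only upper bounds $\eta_k\le\varepsilon_k<1$ are known, a situation also considered in Ref.~\cite{LJJ}. We specify the settings by the detected amplitudes $\zeta_k=\sqrt{\eta_k}\,\alpha_k$. Their phases are those of the displacing fields. Their moduli can be calibrated without knowing $\eta_k$: with the signal blocked, the displacement reduces the no-click probability by the factor $e^{-|\zeta_k|^2}$.

Let $\Lambda$ be the local pure-loss channel with transmissivities $\eta_k/\varepsilon_k$. In normally ordered expectation values, $\Lambda$ replaces $\hat a_k$ by $\sqrt{\eta_k/\varepsilon_k}\,\hat a_k$. The data are therefore exactly those of the state $\Lambda(\hat\rho)$, measured with efficiencies $\varepsilon_k$ at the known points $\zeta_k/\sqrt{\varepsilon_k}$. Since $\Lambda$ preserves separability, Eq.~(\ref{eq:main}) remains valid with these parameters.

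By Sec.~\ref{sec:gauss}, the witness then detects a Gaussian state whenever $\Lambda(\hat\rho)$ is entangled, and four points suffice if $\Lambda(\hat\rho)$ is NPT. If $\Lambda(\hat\rho)$ is separable, a separable state and admissible detectors reproduce all the data. Thus \emph{the witness detects every Gaussian state that can be certified from these measurements and this knowledge of the efficiency}.

For example, take a two-mode squeezed state and put $|\zeta|^2=\eta d^2$. Equation (\ref{eq:tmss}) gives $\Delta=-2\eta\lambda|\zeta|^2/(1+t\lambda)$, while the bound in Eq.~(\ref{eq:simple}) becomes $-\varepsilon^2|\zeta|^4/[3(1-\varepsilon)^2]$. A sufficiently weak displacement gives a violation, however far $\eta$ lies below $\varepsilon$.

\section{Conclusions}

Four no-click probabilities certify the entanglement of any NPT Gaussian state at any nonzero detection efficiency, with no assumption on the state. For bounded displacements no smaller number does so. The same inequality detects the entangled pure two-mode states of definite photon number, and its version with $2m+2$ points reaches Gaussian bound entanglement.

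The settings must be adapted to the expected state, although a poor choice cannot make a separable state violate the inequality. As in Ref.~\cite{Ho}, and unlike Ref.~\cite{LJJ}, the displacements must be calibrated. We have not determined whether three settings of unbounded amplitude could suffice, or whether the number of points needed for bound entanglement must grow with the number of modes.

\end{document}
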